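# Identifiability of pure states in quantum homodyne tomography with finitely many phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether homodyne measurements at finitely many phases identify a pure state of light whose photon number distribution decays quickly. The answer depends on the decay. There is a numerical constant $k_0$ such that almost every set of $k_0$ phases identifies all pure states with Poisson-type tails, and consistent estimation is then possible at any detection efficiency. For geometric tails no finite set of phases is enough: we construct two orthogonal states with exponentially decaying Fock coefficients and exactly the same distributions at the prescribed phases. This gives minimax lower bounds that do not tend to zero over the usual classes of realistic states.

The statistical theory of homodyne tomography usually lets the phase of the local oscillator range over a whole interval. Many experiments use a fixed list of phases instead. Arbitrary states cannot then be recovered, and the question is whether purity and a light photon number tail restore identifiability.

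Section 1 collects the quantum notions we need, and Section 2 describes the model and the results. For more on the physics, see Leonhardt (1997).

## 1. Physical background

### 1.1. Quantum states and photon statistics

A state is a positive operator $\rho$ of trace one on $L^2(\mathbb R)$. It is *pure* if it is the projection on a unit vector $f$. We write $f=\sum_j f_j\psi_j$ in the Fock basis of Hermite functions, so that $(|f_j|^2)_j$ is the photon number distribution.

For $C_0\ge1$, $B>0$ and $0<r\le2$, the usual class of realistic states is
$$\mathcal R(C_0,B,r)=\{\rho:\ |\rho_{i,j}|\le C_0\exp(-B(i+j)^{r/2})\}.$$
The case $r=2$ describes geometric tails, such as those of thermal or squeezed light. We also consider the vector space
$$\mathcal P=\Big\{f:\ \limsup_{j\to\infty}\frac{\log|f_j|^2}{j\log j}\le-1\Big\}.$$
It contains the set $\mathcal P(C_0,\lambda)$ of unit vectors with $|f_j|^2\le C_0\lambda^j/j!$. In particular it contains all finite superpositions of Fock states and coherent states.

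### 1.2. Quantum homodyne tomography and Wigner function

Let $\mathbf Q=x$ and $\mathbf P=-i\,d/dx$. At phase $\theta$, homodyne detection measures $\mathbf X_\theta=\mathbf Q\cos\theta+\mathbf P\sin\theta$. In the state $f$, the outcome has density $|f^\theta|^2$, where
$$f^\theta=\sum_j e^{-ij\theta}f_j\psi_j$$
is a fractional Fourier transform of $f$. The characteristic function of the outcome is $t\mapsto\widetilde W_\rho(t\cos\theta,t\sin\theta)$, where $\widetilde W_\rho$ is the Fourier transform of the Wigner function. Each phase therefore reveals one line of the Fourier plane.

For $z=(q,p)$, let $D(z)=e^{i(p\mathbf Q-q\mathbf P)}$ be the displacement operator. Put $q_\theta(z)=q\cos\theta+p\sin\theta$ and $p_\theta(z)=-q\sin\theta+p\cos\theta$. Then
$$(D(z)u)^\theta(x)=e^{ip_\theta(z)(x-q_\theta(z)/2)}\,u^\theta(x-q_\theta(z)).\tag{1}$$

### 1.3. Entire functions

To $f\in L^2(\mathbb R)$ we attach the entire function $F(z)=\sum_j\bar f_jz^j/\sqrt{j!}$. It satisfies $|F(z)|\le\|f\|e^{|z|^2/2}$, and it has order at most $1$ exactly when $f\in\mathcal P$. In that case we set
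$$F_\theta(z)=\mathbb E\,F(z+ie^{i\theta}\xi),$$
where $\xi$ always denotes a standard Gaussian variable. Since $\psi_j(x)=\psi_0(x)\,\mathbb E(\sqrt2x+i\xi)^j/\sqrt{j!}$, we have
$$\overline{f^\theta(x)}=\psi_0(x)\,F_\theta(\sqrt2e^{i\theta}x).\tag{2}$$

**Lemma 1.** *Suppose that the lines $e^{i\theta}\mathbb R$, for $\theta$ in a finite set $\Theta$, cut the plane into sectors of opening less than $\pi/2$. If $f\in\mathcal P$, $\tilde f\in L^2(\mathbb R)$ and $|\tilde f^\theta|=|f^\theta|$ for all $\theta\in\Theta$, then $\tilde f\in\mathcal P$.*

The proof is in Appendix C.

## 2. Statistical model

Fix a set $\Theta\subset[0,\pi)$ of $k$ phases and an efficiency $\eta\in(0,1]$. We observe $n$ independent copies of $(Z,\Phi)$, where $\Phi$ is uniform on $\Theta$ and
$$Z=X_\Phi+\sqrt{(1-\eta)/(2\eta)}\;\xi.$$
Here $X_\Phi$ is the ideal outcome and $\xi$ is independent of $(X_\Phi,\Phi)$.

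Gaussian convolution is injective. Two pure states $f,\tilde f$ therefore give the same observations in law if and only if $|f^\theta|=|\tilde f^\theta|$ for all $\theta\in\Theta$. Distinct pure states with this property are called *partners*.

### Outline of the results

For a phase uniform on $[0,\pi]$, rates of estimation were obtained by Butucea, Guţă and Artiles (2007), Aubry, Butucea and Meziani (2009), and Lounici, Meziani and Peyré (2015). A set of phases determines all mixed states only if it is dense (Kiukas and Schultz, 2013).

For pure states the question is a form of Pauli's problem. Jaming (2014) asked which classes of functions are determined by a given set of phases. He proved that two suitable phases determine finite sums of Hermite functions, and he treated other structured signals, including finite sums of Gaussians.

On the negative side, Carmeli, Heinosaari, Schultz and Toigo (2015) found partners for any three phases, and for finite sets whose differences are rational multiples of $\pi$. Andreys and Jaming (2016) treated rational cotangents. Recently, Fang and Hou (2026) proved that every finite set of phases admits orthogonal partners in $L^2(\mathbb R)$. Related questions are studied by Liehr, Omer, Pineau and Taylor (2026) and by Pineau, Ramos and Taylor (2026).

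We address Jaming's question for classes defined only by a photon number tail.

- Theorem 1 shows that finitely many phases, chosen independently of the state, determine all of $\mathcal P$.
- Theorem 2 shows that every finite set of phases admits partners with geometric tails.

To our knowledge both statements are new, except that the examples of Carmeli et al. already have geometric tails for their sets of phases.

The proof of Theorem 2 shares the idea of a perturbation hidden from the data with the lower bound method of Lounici, Meziani and Peyré, which builds on Butucea, Guţă and Artiles. They design perturbations of a state in the Fourier plane, on disjoint high-frequency bands that the data hardly see, and then check that the result is a state. In our model the data see nothing outside $k$ lines. The difficulty is that the perturbed state must keep rank one and the cancellation must be exact. We achieve this by successive corrections at geometrically growing frequencies.

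Section 3 treats Poisson-type tails and Section 4 treats geometric tails. The longer proofs are in the Appendix.

## 3. Identifiability and consistent estimation

We first single out good sets of phases. For a trigonometric polynomial $T$, let $|T|_1$ be the sum of the moduli of its Fourier coefficients.

**Proposition 1.** *Let $k\ge k_0:=2\cdot10^5$. Almost every $k$-tuple $\Theta$ has the following properties.*

**(D1)** *There is $c>0$ such that $\max_{\theta\in\Theta}|T(\theta)|\ge c|T|_1/j$ for every $j\ge1$ and every real $T$ with frequencies in $\pm\{j-2,j,j+2\}$.*

**(D2)** *For every large integer $X$, all integers $0<|j|\le X$, all complex $|b|\le X$ and all real $\alpha$,*
$$\max_{\theta\in\Theta}\big|\exp\big(i(2j\theta-\operatorname{Im}(be^{2i\theta})-\alpha)\big)-1\big|\ge X^{-1/12000}.$$

The proof is in Appendix A.1.

Suppose now that $\mathcal P$ contains two partners. Their entire functions $F^{(1)},F^{(2)}$ are linearly independent. Put
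$$G=F^{(1)}+F^{(2)},\qquad H^0=i(F^{(1)}-F^{(2)}),\qquad \mathcal F=\{H^0\cos\alpha+G\sin\alpha:\alpha\in\mathbb R\}.$$
By (2), the quotient $H_\theta/G_\theta$ is real on $e^{i\theta}\mathbb R$ for $H\in\mathcal F$ and $\theta\in\Theta$. Schwarz reflection gives
$$(H_\theta/G_\theta)(e^{2i\theta}\bar z)=\overline{(H_\theta/G_\theta)(z)}.\tag{3}$$
Jaming (2014) used the fact that two reflections generate a rotation to study a single entire function. We use the same fact, but must control how the quotient changes with $\theta$.

Let $\beta=10^{-6}$, and let $n_F(x)$ count the zeros of $F$ in $|z|\le x$, with multiplicity. By compactness, $\max_{|z|\le1}|F|$ is bounded below on $\mathcal F$. Jensen's formula then gives
$$n_F(x)\le Cx^{1+\beta}\qquad(x\ge1,\ F\in\mathcal F).\tag{4}$$

Given $R$, call a radius $\tau\in[R/2,3R]$ *$\varepsilon$-regular for $F$* if, after discarding at most $\varepsilon R$ of the zeros in $|a|\le8R$, the remaining zeros in that disc satisfy
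$$\sum_a\frac1{\big||a|-\tau\big|}\le\varepsilon^{-1/100}.$$

**Proposition 2.** *Assume (D1) and (D2). The following holds for all large integers $R$, uniformly in $H\in\mathcal F$ and $\varepsilon\in[R^{-1/2},R^{-1/500}]$. If $\tau$ is $\varepsilon$-regular for $G$ and for $H$, then*

1. *$|n_H(\tau)-n_G(\tau)|\le\varepsilon^{1/100}R$;*
2. *$\operatorname{Re}(H/G)$ has one strict sign on more than half of the circle $|z|=\tau$.*

The proof is in Appendix A.2.

**Theorem 1.** *Let $k\ge k_0$. For almost every $k$-tuple $\Theta$, the class $\mathcal P$ contains no pair of partners. If $\Theta$ also satisfies the sector condition of Lemma 1, then no state of $\mathcal P$ has a partner in $L^2(\mathbb R)$.*

***Proof of Theorem 1.*** By Lemma 1 it suffices to prove the first claim. Assume (D1) and (D2), suppose that partners exist, and take $R$ large. Put
$$\Sigma_F(\tau)=\sum_{F(a)=0,\ |a|\le8R}\min\big(1,\ \big||a|-\tau\big|^{-1}\big).$$
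By (4), the mean of $\Sigma_F$ over a subinterval of $[R/2,3R]$ of length $x$ is at most $CR^{1+\beta}(\log R)/x$.

Choose $\tau_0\in[R,2R]$ with $\Sigma_G(\tau_0)\le R^{2\beta}$. Let $c$ be a median of $\operatorname{Re}(H^0/G)$ on $|z|=\tau_0$, and set
$$H=(H^0-cG)/\sqrt{1+c^2}\in\mathcal F.$$
Conclusion 2 of Proposition 2 fails for this $H$ at $\tau_0$. We use conclusion 1 on neighbouring circles to show that $\tau_0$ is nevertheless regular.

Let $x_0=R^{1-1/400}$ and $x_0\le x\le R/4$. By the bound on the mean, there are radii $\tau_\pm\in\tau_0\pm[x,2x]$ at which $\Sigma_G+\Sigma_H\le R^{1/200}$. After discarding the zeros within distance $1$ of these circles, both radii are $R^{-1/2}$-regular for $G$ and $H$. Hence
$$|n_H(\tau_\pm)-n_G(\tau_\pm)|\le R^{1-1/200}\le x.$$
The function $G$ has at most $2xR^{2\beta}$ zeros with $||a|-\tau_0|\le2x$. Therefore
$$\#\{a:\ H(a)=0,\ ||a|-\tau_0|<x\}\le4xR^{2\beta}.$$
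By (4), this bound also holds for $R/4<x\le16R$.

Now discard the zeros of $H$ with $||a|-\tau_0|<x_0$. There are at most $4x_0R^{2\beta}\le R^{1-1/500}$ of them. A dyadic summation bounds $\sum||a|-\tau_0|^{-1}$ over the other zeros in $|a|\le 8R$ by $CR^{2\beta}\log R\le R^{1/50000}$.

Thus $\tau_0$ is $R^{-1/500}$-regular for $H$. It is so for $G$ as well, by the choice of $\tau_0$. This contradicts conclusion 2. $\square$

**Corollary 1.** *For almost every $\Theta$ with $k\ge k_0$, and all $\eta>0$, $C_0\ge1$, $\lambda>0$, there is an estimator with*
$$\sup_{\rho\in\mathcal P(C_0,\lambda)}\mathbb E\|\hat\rho_n-\rho\|_1\longrightarrow0,$$
*where $\|\cdot\|_1$ is the trace norm.*

***Proof of Corollary 1.*** Measure the distance between two laws of $(Z,\Phi)$ by their largest discrepancy on the events $\{Z\le z,\Phi=\theta\}$. Let $\hat\rho_n$ minimise the distance to the empirical law over $\mathcal P(C_0,\lambda)$.

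This class is compact. The map from states to laws is continuous, and injective by Theorem 1, so its inverse is uniformly continuous. The Dvoretzky–Kiefer–Wolfowitz inequality gives convergence of the empirical law uniformly in $\rho$. Since the loss is bounded, the claim follows. $\square$

## 4. Lower bound for geometric tails

**Theorem 2.** *For every finite $\Theta$ there is $B_0=B_0(\Theta)>0$ with the following properties.*

1. *There are orthogonal partners $f^+,f^-$ with $f^\pm_j=O(e^{-B_0j})$.*
2. *Let $C_0\ge1$. Let either $r<2$ and $B>0$, or $r=2$ and $B\le B_0$. Then $\mathcal R(C_0,B,r)$ contains a pair of partners. Consequently, for every $\eta$,*
$$\inf_{n\ge1}\ \inf_{\hat\rho_n}\ \sup_{\rho\in\mathcal R(C_0,B,r),\ \rho\text{ pure}}\mathbb E\|\hat\rho_n-\rho\|_1>0.$$

The proof is in Appendix B. Partners have distinct Wigner functions, so the $\mathbb L_2$ and sup-norm risks for the Wigner function are also bounded below.

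**Corollary 2.** *Let $1\le r<2$. A subset of $[0,\pi)$ separates the pure states of $\mathcal R(C_0,B,r)$ if and only if it is infinite.*

***Proof of Corollary 2.*** Necessity is Theorem 2. Sufficiency is the classical moment argument. We have $\|\mathbf X_\theta^s\psi_j\|\le(2(j+s))^{s/2}$ and $|f_j|\le Ce^{-c\sqrt j}$, so $\|\mathbf X_\theta^sf\|\le(Cs)^s$. Each quadrature law is thus determined by its moments. Each moment is a trigonometric polynomial in $\theta$, so infinitely many phases determine it for all $\theta$. Hence $\widetilde W_\rho$ is determined. $\square$

We do not decide the case of tails strictly between Poisson-type and geometric, nor the case $r=2$ with $B>B_0(\Theta)$. The value of $k_0$ has not been optimised.

## Appendix A. Proof of Propositions

### A.1. Proof of Proposition 1

We use the Turán–Nazarov inequality (Nazarov, 1994). If $T$ has at most $\nu$ nonzero Fourier coefficients and $E\subset[0,2\pi]$ is measurable, then
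$$|T|_1\le(C/|E|)^{\nu-1}\sup_E|T|.$$
Draw the $k$ phases independently and uniformly.

*Property (D1).* If $|T|_1=1$, then $\{|T|\le2/j\}$ has measure at most $Cj^{-1/5}$. The unit sphere of the admissible polynomials has a $1/j$-net of size at most $Cj^6$. So the probability that some unit $T$ satisfies $\max_\Theta|T|\le1/j$ is $O(j^{6-k/5})$.

By Borel–Cantelli this happens for finitely many $j$ only. For each fixed $j$, almost surely no nonzero admissible $T$ vanishes on $\Theta$, because these $T$ form a space of analytic functions of dimension at most $6$. This proves (D1).

*Property (D2).* Let $\varphi(\theta)=2j\theta-\operatorname{Im}(be^{2i\theta})-\alpha$. We claim that, for small $\epsilon$,
$$|\{\theta:\operatorname{dist}(\varphi(\theta),2\pi\mathbb Z)\le\epsilon\}|\le C\epsilon^{1/3}.$$
The derivative $\varphi'$ has at most three terms and $|\varphi'|_1\ge2$. So $\{|\varphi'|\le\epsilon^{2/3}\}$ has measure at most $C\epsilon^{1/3}$.

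The complement splits into boundedly many intervals on which $\varphi'$ is monotone and of constant sign. On such an interval, consider the passages of $\varphi$ through the windows $2\pi\mathbb Z+[-\epsilon,\epsilon]$. The passage at the slow end takes time at most $2\epsilon^{1/3}$. Any other takes at most $C\epsilon$ times the time spent in the adjacent gap on its slower side. This proves the claim.

Take $\epsilon=X^{-1/12000}$ and an $\epsilon$-net for $(b,\alpha)$. The probability that (D2) fails at $X$ is $O(X^3\epsilon^{k/3-3})=O(X^{-2})$, and Borel–Cantelli applies. $\square$

### A.2. Proof of Proposition 2

The following lemma is proved in Appendix C.

**Lemma 2.** *Let $F$ have order at most $1$ and let $F(z)\ne0$. Put $p=F'(z)/F(z)$ and $S=\sum_{F(a)=0}|z-a|^{-2}$. Then*
$$F(z+\zeta)=F(z)e^{p\zeta}\Psi(\zeta),\qquad|\Psi(\zeta)-1|\le3S|\zeta|^2e^{S|\zeta|^2/2}.$$
*If $S(1+|p|^2)\le1/4$, then*
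$$F_\theta(z)=F(z)\exp(-e^{2i\theta}p^2/2)\,\big(1+O(S(1+|p|^2))\big).$$

Put $\Lambda=\varepsilon^{-1/100}$, so that $\Lambda\ge\max(R^\beta,\log R)$ for large $R$. We view functions of $z=\tau e^{is}$ as functions of $s$. In this subsection $\langle\cdot\rangle$ is the mean in $s$ and $\|\cdot\|$ is the corresponding $L^2$ norm. Constants depend only on $\Theta$ and $\mathcal F$.

#### A.2.1. Local formulas

Landau's lemma (Titchmarsh, 1986, §3.9) states the following. If $|F/F(z_0)|\le e^L$ on $|z-z_0|\le x$, with $L>1$, then on $|z-z_0|\le x/4$,
$$\frac{F'}F(z)=\sum_{|a-z_0|\le x/2}\frac1{z-a}+O(L/x).$$
Apply it with $x=20R$ and with $z_0$ maximising $|F|$ on the unit disc. Together with (4), it gives
$$\frac{F'}F(z)=\sum_{|a|\le8R}\frac1{z-a}+O(R^\beta)\qquad(|z|\le3R,\ F\in\mathcal F).$$

For $F\in\{G,H\}$ define
$$P_F=\frac{F'}F-\sum_{a\text{ discarded}}\frac1{z-a},\qquad S_F=\sum_{a\text{ not discarded}}|z-a|^{-2},$$
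where $S_F$ includes the zeros beyond $8R$. Hadamard's factorisation gives $|dP_F/dz|\le S_F$. Moreover $\langle|z-a|^{-2}\rangle=|\tau^2-|a|^2|^{-1}$. Regularity and (4) therefore give
$$|P_F|\le C\Lambda,\qquad\langle S_F\rangle\le C\Lambda/R,\qquad\langle|dP_F/ds|\rangle\le C\Lambda.$$

Set
$$m=H/G,\qquad q=P_H-P_G,\qquad A=(P_H^2-P_G^2)/2.$$
Then $|A|\le C\Lambda^2$ and $\langle|dA/ds|\rangle\le C\Lambda^2$. The errors will be measured by
$$E=\min\Big(1,\ \Lambda^2\sum_{F\in\{G,H\}}\Big(S_F+\sum_{a\text{ discarded}}|z-a|^{-1}\Big)\Big).$$
Since $\langle\min(1,|z-a|^{-1})\rangle\le C(\log R)/R$, we have
$$\|E\|^2\le\langle E\rangle\le C\Lambda^3\varepsilon.\tag{5}$$

Call $s$ *good* if $E(s)$ is below a small fixed constant. At a good point, the quantities of Lemma 2 satisfy $S\le E/\Lambda^2$ and $|p-P_F|\le E/\Lambda^2$. Lemma 2 and (3) then show that, if $s$ and $s'=2\theta-s$ are good and $\theta\in\Theta$,
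$$m(s)\exp(-e^{2i\theta}A(s))=\overline{m(s')\exp(-e^{2i\theta}A(s'))}\;e^{O(E(s)+E(s'))}.\tag{6}$$
The first part of Lemma 2 also gives, for good $s$ and $|t|\le1/(R\Lambda)$,
$$m(s+t)/m(s)=\exp\big(itzq+O(E(s)+1/R)\big).\tag{7}$$

#### A.2.2. The function $A$ has essentially three Fourier modes

Write $A=\sum_jA_je^{ijs}$. Taking moduli in (6) gives
$$\log|m(s)|-\log|m(s')|=D_\theta(s)+O(E(s)+E(s')),$$
where
$$D_\theta(s)=\operatorname{Re}\big[e^{2i\theta}(A(s)-A(2\theta-s))\big]=\sum_{j\ge1}d_j(\theta)\sin j(s-\theta),$$
$$d_j(\theta)=-2\operatorname{Im}\big[A_je^{i(j+2)\theta}-A_{-j}e^{i(2-j)\theta}\big].$$

Take $\theta,\theta',\theta''\in\Theta$ and reflect $s$ successively about $\theta,\theta',\theta'',\theta,\theta',\theta''$. This returns to $s$, so the six increments of $\log|m|$ sum to zero.

The sum of the six corresponding values of $D$ is therefore $O(\sum E)$ when all six points are good, and it is always $O(\Lambda^2)$. By (5), its mean modulus is at most $C\Lambda^5\varepsilon$.

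Put $y=s-\theta+\theta'-\theta''$. The six arguments of the sines are $j$ times
$$\pm y+\theta''-\theta',\qquad\pm y+\theta-\theta'',\qquad\pm y+\theta'-\theta.$$
Reading off the coefficient of $\cos jy$, we obtain
$$\big|d_j(\theta)\sin j(\theta''-\theta')+d_j(\theta')\sin j(\theta-\theta'')+d_j(\theta'')\sin j(\theta'-\theta)\big|\le C\Lambda^5\varepsilon.\tag{8}$$

By (D1), we can choose $\theta',\theta''$ with $|\sin j(\theta''-\theta')|\ge c/j$. As a function of $\theta$, the expression in (8) is admissible in (D1), and its last two terms have frequencies $\pm j$. It follows that
$$|A_j|\le Cj^2\Lambda^5\varepsilon\quad(j\notin\{0,-1,-2\}),\qquad|\operatorname{Im}A_{-2}|\le C\Lambda^5\varepsilon.$$
Use these bounds for $|j|\le\varepsilon^{-1/3}$, and use $|A_j|\le C\Lambda^2/|j|$ for larger $|j|$. Parseval's identity gives
$$\big\|A-A_0-A_{-1}e^{-is}-(\operatorname{Re}A_{-2})e^{-2is}\big\|\le C\Lambda^5\varepsilon^{1/6}.\tag{9}$$

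#### A.2.3. Approximate invariance under rotations

Let $\tilde m(s)=m(s)\exp(\overline{A_{-1}}e^{-is})$, and insert (9) into (6). The terms in $\operatorname{Re}A_{-2}$ cancel, and those in $A_{-1}$ are absorbed in $\tilde m$. On good pairs we get
$$\tilde m(s)=\overline{\tilde m(s')}\exp\big(2i\operatorname{Im}(A_0e^{2i\theta})+\text{error}\big),\tag{10}$$
where the error has norm at most $C\Lambda^5\varepsilon^{1/6}$.

Let $w$ be either $\tilde m/|\tilde m|$, with $b=2A_0$, or $\exp(i\log|\tilde m|)$, with $b=0$. Since $|w|=1$, the points that are not good are controlled by (5). Fix $\theta_0\in\Theta$ and compose the reflections about $\theta_0$ and $\theta$. We obtain
$$\big\|w(\cdot+2\theta-2\theta_0)-e^{i\operatorname{Im}(b(e^{2i\theta}-e^{2i\theta_0}))}w\big\|\le C\Lambda^5\varepsilon^{1/6}.$$
Apply Parseval's identity, sum over $\theta$, and use (D2) with $X=R^2$. The Fourier coefficients of $w$ satisfy
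$$\sum_{0<|j|\le R^2}|w_j|^2\le CR^{1/3000}\Lambda^{10}\varepsilon^{1/3}\le C\Lambda^{10}\varepsilon^{1/6}.$$

For the higher frequencies, note that (7) holds for $\tilde m$ with error $O(E+\Lambda/R)$. Thus $\|w(\cdot+t)-w\|^2\le C\Lambda^3\varepsilon$ for $|t|\le R^{-2}$. Averaging over these $t$ gives $\sum_{|j|>R^2}|w_j|^2\le C\Lambda^3\varepsilon$. Hence, for both choices of $w$,
$$\|w-w_0\|\le C\Lambda^5\varepsilon^{1/12}.\tag{11}$$

#### A.2.4. Conclusion

Take $t=c/(R\Lambda)$, with $c$ small enough that $|tzq|\le1$. Compare (7) with (11). The two choices of $w$ control the real and imaginary parts of $tzq$, so
$$\|q\|\le C\Lambda^6\varepsilon^{1/12},\qquad|A_0|+|A_{-1}|\le2\|A\|\le C\Lambda^7\varepsilon^{1/12}=o(\varepsilon^{1/100}).$$

By the residue theorem, $\langle zP_F\rangle$ counts the zeros inside the circle that were not discarded. Therefore
$$|n_H(\tau)-n_G(\tau)|\le3R\|q\|+2\varepsilon R,$$
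which gives conclusion 1.

Finally take $w=\tilde m/|\tilde m|$. By (11), $|w_0|=1+o(1)$. By (10), $w_0=\bar w_0+o(1)$. Since $A_{-1}=o(1)$, the function $m/|m|$ is within $o(1)$ of $+1$ or of $-1$ in norm. This gives conclusion 2. $\square$

## Appendix B. Proof of Theorem 2 – Lower bound

We use three classical devices: the zero-flipping factorisation of phase retrieval (Akutowicz, 1956), the switching components of discrete tomography (Lorentz, 1949), and successive high-frequency corrections in the manner of Nash (1954). Distant wave packets were used for the approximate problem by Andreys and Jaming (2016).

### B.1. Reduction to one improvement step

We may assume $k\ge2$. From now on $\|\cdot\|$ is the norm of $L^2(\mathbb R)$, and constants depend only on $\Theta$. Let $\Pi_N$ be the projection on $V_N=\operatorname{span}\{\psi_j:j<N\}$. It preserves real-valued functions and commutes with $u\mapsto u^\theta$.

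Define the *imbalance* of a pair of functions by
$$I_\theta(u,v)=\operatorname{Im}\big(u^\theta\overline{v^\theta}\big).$$
We look for linearly independent $g,h$ with $I_\theta(g,h)=0$ for all $\theta\in\Theta$.

An *$(N,\epsilon)$-system* consists of functions $g,h$ and $(a_\theta,b_\theta,K_\theta)_{\theta\in\Theta}$ in $V_N$, all of norm at most $N$, such that $a_\theta,b_\theta$ are real-valued and
$$\|g^\theta-a_\theta K_\theta\|+\|h^\theta-b_\theta K_\theta\|\le\epsilon\qquad(\theta\in\Theta).\tag{12}$$

**Lemma 3.** *There is an integer $M\ge2$ such that the following hold for all large $N$.*

(a) *There is an $(MN,e^{-N})$-system with $g=\psi_0$, $\ 1/2\le\|h\|\le1$ and $|h_0|\le1/4$.*

(b) *Let $e^{-N/4}\le\delta\le N^{-M}$. For every $(N,\delta^4)$-system there is an $(MN,e^{-N})$-system with $\|g'-g\|\le\delta$ and $\|h'-h\|\le\delta$.*

We first deduce the theorem. Take $N_0$ large and put $N_l=M^lN_0$. Part (a) gives an $(N_1,e^{-N_0})$-system. For $l\ge1$, apply (b) with $N=N_l$ and $\delta=e^{-N_l/(4M)}$.

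Let $B_0=1/(8M^2)$. The $l$-th increments lie in $V_{N_{l+1}}$ and have norm at most $e^{-2B_0N_{l+1}}$. Their $j$-th coefficients are therefore at most $e^{-B_0N_{l+1}}e^{-B_0j}$.

The pairs thus converge to a pair $(g,h)$ whose $j$-th coefficients differ from the initial ones by at most $\epsilon_0e^{-B_0j}$. Here $\epsilon_0\to0$ as $N_0\to\infty$. For small $\epsilon_0$, the functions $g,h$ are linearly independent. Passing to the limit in (12) gives $I_\theta(g,h)=0$, so
$$|g^\theta+i\alpha h^\theta|=|g^\theta-i\alpha h^\theta|\qquad(\alpha\in\mathbb R,\ \theta\in\Theta).$$

Integrating $I_\theta(g,h)=0$ shows that the inner product of $g$ and $h$ is real. Gram–Schmidt therefore uses real coefficients, and it yields an orthonormal pair $\tilde g,\tilde h$ with zero imbalance. The vectors $(\tilde g\pm i\tilde h)/\sqrt2$ prove part 1.

For part 2, normalise $g\pm i\alpha h$ with $\alpha>0$ small. Their coefficients of index $j\ge1$ are at most $4\epsilon_0e^{-B_0j}$. If $\epsilon_0$ is small enough, all their coefficients are at most $\exp(-Bj^{r/2})$. Since $(i+j)^{r/2}\le i^{r/2}+j^{r/2}$, both states lie in $\mathcal R(1,B,r)$. They give the same observations in law, so the maximal risk is at least half their distance. $\square$

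The rest of this appendix proves Lemma 3.

### B.2. Localised functions and configurations

All functions below may depend on $N$, $\delta$ and the given system, but constants may not. We write $\mathcal O(t)$ for a function of norm at most $CN^Ct$. We write $u\in\mathcal L(t)$ if, for some constant $C$,
$$\|Y_1\cdots Y_su\|\le t\,(C(N+s))^{C+s/2}\qquad\text{for all }s\ge0,\ Y_i\in\{\mathbf Q,\mathbf P\}.$$

**Lemma 4.**

(a) *If $u$ is a polynomial of degree at most $CN$ times $e^{-x^2/2}$ or $e^{-x^2}$, then $u\in\mathcal L(\|u\|)$.*

(b) *$\mathcal L(t)$ is stable under sums, conjugation, $\mathbf Q$, $\mathbf P$, the maps $u\mapsto u^{\pm\theta}$, and $D(z)$ for $|z|\le C\sqrt N$. Its elements have sup-norm at most $CN^Ct$, and $\mathcal L(t)\mathcal L(t')\subset\mathcal L(tt')$.*

(c) *If $u\in\mathcal L(1)$ and the constant $L$ is large enough, then $u-\Pi_{LN}u$ and $\mathbf 1_{|x|\ge L\sqrt N}\,u$ are $\mathcal O(e^{-3N})$.*

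(d) *Given a fixed number of functions $u\in\mathcal L(1)$, there is a real $\chi\in\mathcal L(1)$ with $\|\chi\|\le CN^{1/4}$ such that each $(1-\chi)u$ and its first $k$ derivatives are $\mathcal O(e^{-3N})$.*

The proof is in Appendix C. We call $\chi$ a *plateau* for the given functions.

A *configuration* is a finite set $\mathcal Z\subset\mathbb R^2$, depending only on $\Theta$, with a pair $(g_z,h_z)$ of elements of $\mathcal L(1)$ at each point. A *$\theta$-line* is a set $\ell=\{q_\theta=q_\ell\}$ with $\theta\in\Theta$, and the *height* of $z\in\ell$ is $p_\theta(z)$. The $\theta$-line through $0$ is called an *axis*. It is spanned by $\nu_\theta=(-\sin\theta,\cos\theta)$.

For a $\theta$-line $\ell$ meeting $\mathcal Z$, put
$$g_\ell(x,y)=\sum_{z\in\ell\cap\mathcal Z}g_z^\theta(x)e^{ip_\theta(z)y},$$
and define $h_\ell$ in the same way. We say that $\ell$ *factorises* if there are functions $a_\ell,b_\ell,K_\ell$ of $(x,y)$ such that:

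- each is a finite sum of terms $u(x)e^{i\omega y}$, with fixed frequencies $\omega$ and coefficients $u\in\mathcal L(1)$;
- $a_\ell$ and $b_\ell$ are real-valued;
- all coefficients of $g_\ell-a_\ell K_\ell$ and $h_\ell-b_\ell K_\ell$ are $\mathcal O(e^{-2N})$.

**Lemma 5.** *Suppose that every line meeting $\mathcal Z$ factorises. Let $\lambda=L\sqrt N$ and set*
$$g'=\sum_{z}D(\lambda z)g_z,\qquad a'_\theta(x)=\sum_{\theta\text{-lines }\ell}a_\ell\big(x-\lambda q_\ell,\ \lambda(x-\lambda q_\ell/2)\big).$$
*Define $h',b'_\theta,K'_\theta$ likewise. If the constants $L$ and then $M$ are large, the projections of these functions on $V_{MN}$ satisfy (12) with $\epsilon=e^{-N}$ for all large $N$.*

*Proof.* By (1), $g'^\theta$ is obtained from the $g_\ell$ by the formula that gives $a'_\theta$ from the $a_\ell$. So the terms of $a'_\theta K'_\theta$ that involve a single line sum to $g'^\theta+\mathcal O(e^{-2N})$.

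In a term involving two lines $\ell\ne\ell'$, one of the two factors has first argument of modulus at least $\lambda|q_\ell-q_{\ell'}|/2$. For large $L$, such terms are $\mathcal O(e^{-3N})$ by Lemma 4(b),(c). The same argument applies to $h'$.

All the new functions lie in $\mathcal L(1)$. For large $M$, projecting them changes (12) by $\mathcal O(e^{-3N})$. $\square$

Call a pair *trivial* if it equals $(\alpha u,\alpha'u)$ with $\alpha,\alpha'\in\{0,\pm1\}$. Suppose that a $\theta$-line carries a single trivial pair, with $u\in\mathcal L(t^2)$ and $t\le1$. It factorises with coefficients in $\mathcal L(t)$: take
$$a_\ell=\alpha t\chi,\qquad b_\ell=\alpha't\chi,\qquad K_\ell=u^\theta/t,\tag{13}$$
where $\chi$ is a plateau for $u^\theta$.

For Lemma 3(a), put $(\psi_0,0)$ at the origin and $(0,\psi_0)$ at a point $z$ off the axes. Apply (13) with $t=1$, then Lemma 5. The factors have norm $O(N^{1/4})$. The function $h=\Pi_{MN}D(\lambda z)\psi_0$ has norm tending to $1$, and $|h_0|=e^{-\lambda^2|z|^2/4}$. This proves (a).

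For Lemma 3(b), we construct a configuration satisfying three conditions.

- **(C1)** The origin carries $(g,h)$, and all other pairs lie in $\mathcal L(\delta^2)$.
- **(C2)** Each $\theta$-axis factorises, with factors that differ from $a_\theta,b_\theta,K_\theta$ by terms with coefficients in $\mathcal L(\delta)$.
- **(C3)** Every other line meeting $\mathcal Z$ factorises with coefficients in $\mathcal L(\delta)$.

Lemma 5 then gives new factors of norm at most $N+CN^C\delta$, and it moves $g,h$ by at most $CN^C\delta^2$. Here $C$ does not depend on $M$. Since $\delta\le N^{-M}$, part (b) follows by taking $M$ large.

### B.3. Condition (C2)

Fix $\theta$, and put
$$u=\Pi_{LN}(g^\theta-a_\theta K_\theta),\qquad v=\Pi_{LN}(h^\theta-b_\theta K_\theta).$$
For a large constant $L$, Lemma 4 shows that $u,v\in\mathcal L(\delta^4)$ and that the projections cost only $\mathcal O(e^{-3N})$. Let $\chi$ be a plateau for $u,v$. On the $\theta$-axis define
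$$a_\ell=a_\theta+2\delta^2\chi\cos y,\qquad b_\ell=b_\theta+2\delta^2\chi\sin y,\qquad K_\ell=K_\theta+\delta^{-2}(u\cos y+v\sin y).$$

The mean of $a_\ell K_\ell$ in $y$ is $a_\theta K_\theta+\chi u=g^\theta+\mathcal O(e^{-3N})$. Likewise the mean of $b_\ell K_\ell$ is $h^\theta+\mathcal O(e^{-3N})$. The other coefficients have frequencies $j=\pm1,\pm2$ and lie in $\mathcal L(\delta^2)$.

Put at $j\nu_\theta$ the pair whose $\theta$-transforms are the $j$-th coefficients of $a_\ell K_\ell$ and $b_\ell K_\ell$. Let $\mathcal A_\theta$ denote these four pairs. No further point will be put on an axis, so (C2) holds.

The imbalance of a list of pairs is the sum of their imbalances. The product $a_\ell K_\ell\overline{b_\ell K_\ell}$ is real, and taking its mean in $y$ gives
$$I_\theta(\mathcal A_\theta)=-I_\theta(g,h)+\mathcal O(e^{-3N}).\tag{14}$$

### B.4. Construction of the perturbation in the Fourier plane

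**Lemma 6.** *There is a list $\mathcal T$ of pairs in $\mathcal L(\delta^2)$, of fixed length, such that $I_\theta(\mathcal T)=I_\theta(g,h)+\mathcal O(e^{-3N})$ for all $\theta\in\Theta$.*

*Proof.* The function $I_\theta(g,h)$ is a real polynomial of degree less than $2N$ times $e^{-x^2}$. It is $\mathcal O(\delta^4)$ by (12), so it lies in $\mathcal L(\delta^4)$.

The $k$ lines of the Fourier plane meet at the origin, so we first match low moments. To a pair $(u,v)$ of finite Hermite sums, attach the real vector
$$\Big(\int x^jI_\theta(u,v)\,dx\Big)_{\theta\in\Theta,\ 0\le j\le k-2}.$$
Fix pairs $(u_i,v_i)$ whose vectors form a basis of the span of all such vectors. In this basis the vector of $(g,h)$ has real coordinates $c_i$ with $|c_i|\le CN^C\delta^4$. Put the pairs $(\delta^2u_i,\ \delta^{-2}c_iv_i)$ in $\mathcal T$.

The remaining imbalance $e_\theta$ is $\mathcal O(\delta^4)$ and has vanishing moments up to order $k-2$. Expanding it in derivatives of $e^{-x^2}$ shows that $e_\theta=E_\theta^{(k-1)}$, where $E_\theta$ is a real polynomial times $e^{-x^2}$. Integration by parts gives $\|w\|\le2\|xw'\|$ for any Schwartz function $w$. Using this and Lemma 4(a) $k-1$ times, we get $E_\theta\in\mathcal L(\delta^4)$.

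Let $\partial_{\theta'}$ replace a pair $(u,v)$ by the two pairs $(i\mathbf X_{\theta'}u,v)$ and $(u,i\mathbf X_{\theta'}v)$. After the $\theta$-transform, $i\mathbf X_{\theta'}$ becomes $ix\cos(\theta'-\theta)+\sin(\theta'-\theta)\,d/dx$. Hence
$$I_\theta(\partial_{\theta'}(u,v))=\sin(\theta'-\theta)\,\frac d{dx}I_\theta(u,v).\tag{15}$$
In the Fourier plane, $\partial_{\theta'}$ is multiplication by a linear form that vanishes on the line seen at phase $\theta'$.

For each $\theta$, let $\kappa_\theta=\prod_{\theta'\ne\theta}\sin(\theta'-\theta)$, and let $\chi$ be a plateau for $E_\theta$. Define a pair by
$$u^\theta=i\delta^{-2}E_\theta/\kappa_\theta,\qquad v^\theta=\delta^2\chi,$$
and add the list $\big(\prod_{\theta'\ne\theta}\partial_{\theta'}\big)(u,v)$ to $\mathcal T$. By (15), this list has zero imbalance at every phase other than $\theta$. At $\theta$ its imbalance is $(\chi E_\theta)^{(k-1)}=e_\theta+\mathcal O(e^{-3N})$. $\square$

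### B.5. Balancing the lines

We now add pairs off the axes so that every $\theta$-line $\ell$ other than the axis satisfies
$$\sum_{z\in\ell\cap\mathcal Z}I_\theta(g_z,h_z)=\mathcal O(e^{-3N}).\tag{16}$$

We work with formal sums of located pairs, where $-(u,v)$ means $(u,-v)$. Let $\mathsf s_\theta$ move every location by $t_\theta\nu_\theta$, for a step $t_\theta\in\mathbb R$, without changing the functions. It preserves each $\theta$-line. So any sum with a factor $1-\mathsf s_\theta$ has zero imbalance on each $\theta$-line.

Locate $\mathcal T$ at the origin. Put $\Gamma=\prod_\theta(1-\mathsf s_\theta)$ and $\Gamma_\theta=\prod_{\theta'\ne\theta}(1-\mathsf s_{\theta'})$, and consider
$$\sum_\theta\Gamma_\theta(\mathcal A_\theta+\mathsf s_\theta\mathcal T)+(\Gamma-1)\mathcal T.\tag{17}$$

Only $\Gamma_\theta(\mathcal A_\theta+\mathsf s_\theta\mathcal T)-\mathcal T$ contributes to the imbalance of the $\theta$-lines. The term $-\mathcal T$ lies on the axis. Each translate of $\mathcal A_\theta+\mathsf s_\theta\mathcal T$ lies on a single $\theta$-line, and its imbalance is $\mathcal O(e^{-3N})$ by (14) and Lemma 6. So (16) holds.

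Expand (17). No copy of $\mathcal T$ remains at the origin, and the terms $\pm\mathsf s_\theta\mathcal T$ cancel. Apart from the $\mathcal A_\theta$, the remaining terms are located at points
$$j\nu_\theta+\sum_{\theta'\in S}t_{\theta'}\nu_{\theta'}\quad(j\ne0,\ S\ne\emptyset,\ \theta\notin S)\qquad\text{or}\qquad\sum_{\theta'\in S}t_{\theta'}\nu_{\theta'}\quad(|S|\ge2).$$
Each of these involves two different directions, so for generic steps none lies on an axis.

Several pairs may still share a location. To separate them, apply $1-\prod_\theta(1-\mathsf s'_\theta)$ to each off-axis pair, with new steps chosen independently for each pair. This changes the imbalance of no line. For generic steps, the resulting locations are distinct and off the axes. The number of pairs is fixed, so all steps can be chosen to depend only on $\Theta$.

### B.6. Conditions (C1) and (C3)

List the lines, other than the axes, that meet the set constructed so far. We treat them one at a time.

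Let $\ell$ be such a $\theta$-line. Write $(u_j,v_j)$ for the $\theta$-transforms of its pairs and $p_j$ for their heights. Pairs added on $\ell$ are also described by their $\theta$-transforms.

Let $\sigma=\operatorname{Re}\sum_ju_j\bar v_j\in\mathcal L(\delta^4)$, let $\chi_0$ be a plateau for $\sigma$, and put $w_\pm=\delta^2\chi_0\pm\sigma/(4\delta^2)$. Add the trivial pairs $(w_-,w_-)$ and $(w_+,-w_+)$ at two new heights. Since $w_-^2-w_+^2=-\chi_0\sigma$, equation (16) shows that the enlarged list satisfies
$$\sum_ju_j\bar v_j=\mathcal O(e^{-3N}).\tag{18}$$

Let $\chi_1$ be a plateau for the $v_j$, and let $\chi_2$ be a plateau for $\chi_1$ and the $u_j$. For a further height $\mu$, set
$$K_\ell=\delta\chi_1e^{i\mu y}+\delta^{-1}\sum_ju_je^{ip_jy},\qquad a_\ell=\delta\chi_2,\qquad b_\ell=2\delta^{-1}\operatorname{Re}\sum_jv_je^{i(p_j-\mu)y}.$$
All coefficients lie in $\mathcal L(\delta)$. Up to coefficients that are $\mathcal O(e^{-3N})$,
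$$a_\ell K_\ell=\sum_ju_je^{ip_jy}+\delta^2\chi_1e^{i\mu y},$$
$$b_\ell K_\ell=\sum_jv_je^{ip_jy}+\sum_j\bar v_je^{i(2\mu-p_j)y}+\delta^{-2}\sum_{j,l}u_lv_je^{i(p_l+p_j-\mu)y}+\delta^{-2}\sum_{j,l}u_l\bar v_je^{i(\mu+p_l-p_j)y}.$$

For generic $\mu$, the frequencies involving $\mu$ differ from all the $p_j$. Moreover the frequency $\mu$ occurs in $b_\ell K_\ell$ only through the terms $l=j$ of the last sum. By (18) and $\delta^{-2}\le e^{N/2}$, its coefficient is $\mathcal O(e^{-2N})$.

Put $(\delta^2\chi_1,0)$ at height $\mu$. At each other new frequency put $(0,w)$, where $w\in\mathcal L(\delta^2)$ is the coefficient displayed above. Then $\ell$ factorises.

Every pair added in this subsection is trivial, and its height is a nonconstant affine function of a free parameter. Excluding finitely many values of that parameter, we ensure that $\ell$ is the only line containing both the new point and an earlier one. In particular, no new point falls on an axis or on another listed line.

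At the end, every line meeting $\mathcal Z$ that is neither an axis nor listed carries a single trivial pair. It factorises by (13) with $t=\delta$. Conditions (C1) and (C3) hold, and Lemma 3 is proved. $\square$

## Appendix C. Proof of Auxiliary Lemmas

### C.1. Proof of Lemma 1

Let $\tilde F$ be the entire function of $\tilde f$. For real $y$,
$$\tilde F(e^{i\theta}y)=\mathbb E\Big[\big(\overline{\tilde f^\theta}/\psi_0\big)\big((y+\xi)/\sqrt2\big)\Big].$$
Indeed, this holds on the Fock basis, and both sides are continuous in $\tilde f\in L^2(\mathbb R)$. By (2), for each $\alpha\in(1,2)$ and $\theta\in\Theta$,
$$|\tilde F(e^{i\theta}y)|\le\mathbb E\,|F_\theta(e^{i\theta}(y+\xi))|\le C\exp(C|y|^\alpha).$$

Consider one of the sectors, with bisector $e^{i\omega}$. For large $C'$, the function $\tilde F(z)\exp(-C'(e^{-i\omega}z)^\alpha)$ is bounded on its boundary. It has order at most $2$ and the opening is less than $\pi/2$. By the Phragmén–Lindelöf principle it is bounded in the sector. So $\tilde F$ has order at most $\alpha$ for every $\alpha>1$. $\square$

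### C.2. Proof of Lemma 2

Hadamard's theorem gives $\Psi(\zeta)=\prod_a(1-w_a)e^{w_a}$, where $w_a=\zeta/(a-z)$. Since $|1-w|^2\le\exp(-2\operatorname{Re}w+|w|^2)$, we have $|\Psi(\zeta)|\le e^{S|\zeta|^2/2}$. This gives the first bound when $S|\zeta|^2\ge1$. Inside that circle the bound follows from the maximum principle, because $\Psi-1$ has a double zero at $0$.

Shifting the contour in the Gaussian integral gives
$$F_\theta(z)=F(z)\exp(-e^{2i\theta}p^2/2)\;\mathbb E\,\Psi(ie^{i\theta}\xi-e^{2i\theta}p).$$
The last expectation differs from $1$ by at most $6S\,\mathbb E[(\xi^2+|p|^2)e^{(\xi^2+1)/4}]=O(S(1+|p|^2))$. $\square$

### C.3. Proof of Lemma 4

(a) The operators $\mathbf Q$ and $\mathbf P$ map $V_N$ into $V_{N+1}$ with norm at most $\sqrt{2N}$. This settles the weight $e^{-x^2/2}$. The other weight follows by dilation.

(b) Moving a word of length $s$ past $u\mapsto u^{\pm\theta}$ or $D(z)$ produces at most $2^s$ terms, each obeying the required bound. For products, use Leibniz's rule, which also gives at most $2^s$ terms, together with $\|w\|_\infty^2\le\|w\|\,\|w'\|$. The other claims are immediate.

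(c) Take words of length $N$. We have
$$\|\mathbf 1_{|x|\ge L\sqrt N}\,u\|\le(L\sqrt N)^{-N}\|\mathbf Q^Nu\|\le(2CN)^C(2C/L^2)^{N/2}.$$
The operator $\mathbf a^*=(\mathbf Q-i\mathbf P)/\sqrt2$ sends $\psi_j$ to $\sqrt{j+1}\,\psi_{j+1}$. Hence
$$\|u-\Pi_{LN}u\|\le(LN)^{-N/2}\|(\mathbf a^*)^Nu\|\le(2CN)^C(4C/L)^{N/2}.$$

(d) Take $\chi(x)=\mathbb P(|x+\xi|\le2L\sqrt N)$. It lies in $[0,1]$ and has integral $4L\sqrt N$, so $\|\chi\|\le CN^{1/4}$. It is an integral of translates of a multiple of $\psi_0$, so it belongs to $\mathcal L(1)$ by (b).

On $|x|\le L\sqrt N$, the function $1-\chi$ and its first $k$ derivatives are at most $CN^Ce^{-L^2N/2}$ in modulus. Elsewhere they are bounded, and (c) applies to $u$ and its derivatives. It remains to take $L$ large. $\square$
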